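# Apriori Collapse Estimates for Many-Body Hamiltonian Evolution with Non-Monotone Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillakis and Margetis bounded the space-time integral of the $N$-particle density over configurations in which two particles coincide, assuming that the pair potential is radially nonincreasing. We prove this estimate for every even, bounded, nonnegative potential of finite range, on an energy interval that does not depend on $N$. Neither monotonicity, rotational symmetry nor smallness of the potential is required. The bound is optimal, up to a constant, for each potential and each $N$. In the Gross–Pitaevskii scaling it holds for total energies up to $cN^2$, and it can fail at energies of order $N^2(\log N)^3$. We give applications to the BBGKY hierarchy and to the Hartree equation.

## 1. Introduction

A gas released in free space is expected to disperse when its interactions are nonnegative. One way to quantify this is to bound the rate of collisions, integrated over all times. Such a bound is useful in mean-field theory only if its dependence on the particle number is known.

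We consider the evolution
$$
i\partial_t\psi=H\psi,\qquad H=-\Delta+g\sum_{a<b}V(x_a-x_b),\qquad \psi(0)=\psi_0,\tag{1.1}
$$
where $X=(x_1,\dots,x_N)\in\mathbb R^{3N}$ and $0\le g\le1$. The potential satisfies
$$
V\in L^\infty(\mathbb R^3),\qquad V(x)=V(-x)\ge0,\qquad V(x)=0\ \text{ for }|x|>1.\tag{1.2}
$$
The usual models of a Bose gas are
$$
H_N=-\Delta+\frac1N\sum_{a<b}V_N(x_a-x_b),\qquad V_N(x)=N^{3\beta}V(N^\beta x),\qquad 0\le\beta\le1.\tag{1.3}
$$
A dilation turns $H_N$ into $N^{2\beta}H$ with $g=N^{\beta-1}$. The case $\beta=1$ is the Gross–Pitaevskii scaling.

The closest earlier work is that of Grillakis and Margetis [1]. For radial potentials with $V'\le0$ they proved
$$
\sum_{a\ne b}\iint\delta(x_a-x_b)|\psi|^2\,dt\,dX\le CN^2\sup_t\|\psi\|_{H^1}\|\psi\|_{L^2}.\tag{1.4}
$$
Their method is that of the Morawetz inequalities of Lin and Strauss [2] and of Colliander, Keel, Staffilani, Takaoka and Tao [3]. Positive commutators for repulsive $N$-body systems go back to Lavine [4]. Later work gave Morawetz identities for the Gross–Pitaevskii hierarchy [5] and estimates uniform in $N$ for the Hartree–Fock–Bogoliubov system [6]. Monotonicity is assumed in [6], and also in the scattering theory of Ginibre and Velo for the Hartree equation [7].

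By contrast, the derivation of the Gross–Pitaevskii equation by Erdős, Schlein and Yau [8] needs $V\ge0$ but no monotonicity. It is natural to ask whether the same is true of (1.4). The weak-coupling method of Iorio and O'Carroll [9] and the propagation estimates of Graf [10] allow non-monotone potentials, but they concern a fixed number of particles.

We show that monotonicity can be dropped on the spectral subspace $gH\le\Lambda_0$, where $\Lambda_0>0$ depends only on $V$. The right-hand side of (1.4) becomes $CN^{3/2}\|H^{1/4}\psi_0\|^2$; see (2.2). For (1.3), the energy condition reads $H_N\le\Lambda_0N^{1+\beta}$.

Without monotonicity, the force term in the momentum balance has no pointwise sign. We use the equation to show that the kinetic stress near a slow collision compensates for the attractive part of the force. The main error comes from triple collisions, and it requires a separate estimate.

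Some energy restriction is necessary, since the estimate can fail when $gH$ is of order $(\log N)^3$. We do not settle the range between $\Lambda_0$ and $(\log N)^3$. Hard cores and non-monotone potentials of infinite range are also not treated.

Section 2 states the main estimate and sets up its proof. Section 3 bounds triple collisions, and Section 4 completes the proof. Section 5 concerns optimality, and Section 6 contains the applications.

Throughout, $x_{ab}=x_a-x_b$, $\nabla_{ab}=\nabla_a-\nabla_b$, and $M[\xi]=\bar\xi\cdot M\xi$ for a symmetric matrix $M$. A primed sum runs over distinct labels. Constants, including those implied by $\lesssim$, depend only on $V$ unless stated otherwise.

## 2. Main Estimate by Coordinate Collapse

For $\psi\in H^2(\mathbb R^{3N})$ and $v\in\mathbb R^3$, define the collapsed density
$$
m_v(\psi)=\sum_{a\ne b}\int\delta(x_{ab}-v)|\psi|^2\,dX.\tag{2.1}
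$$
The main result is the following.

**Theorem.** *Let $V$ satisfy (1.2). There are positive constants $\Lambda_0,g_0,C$, depending only on $V$, such that for all $N\ge2$, all $0\le g\le1$, and all $\psi_0$ with spectral support in $\{gH\le\Lambda_0\}$,*
$$
\sup_{|v|\le1}\int_{\mathbb R}m_v(\psi(t))\,dt\le CN^{3/2}\|H^{1/4}\psi_0\|^2.\tag{2.2}
$$
*If $g\le g_0$, the same holds, with the same constants, when $gV$ is replaced by $gV+V_{\rm rep}$. Here $V_{\rm rep}\ge0$ is any bounded, radial, nonincreasing potential.*

No permutation symmetry is assumed. The case $g=0$ gives a form of (1.4) for $V_{\rm rep}$ at all energies. That case needs only the argument of [1] and a dyadic decomposition. The new content is the case $g>0$.

The proof has four steps.

1. We localize in energy and time and derive weighted inequalities whose constants do not depend on $N$.
2. We contract the momentum equation with the gradient of a convex weight.
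3. We control triple collisions by the positive terms of the contracted equation.
4. We bound the force term from below.

The first two steps occupy this section. We may assume $\int V>0$, since otherwise we are in the case $g=0$.

### 2.1. Localization

It suffices to bound the left side of (2.2) by $CN^{3/2}\Lambda^{1/2}$ when $\|\psi_0\|=1$, the spectral support of $\psi_0$ lies in $[0,\Lambda/2]$, and $g\Lambda\le2\Lambda_0\le1$. Indeed, $H$ has no kernel. The traces of the dyadic spectral pieces of a general solution have essentially disjoint time frequencies, so they are orthogonal. For $g=0$ and data outside $H^2$, this orthogonal sum defines the trace.

Set
$$
s=\Lambda^{-1/2},\qquad L=\max(1,s),\qquad\text{so that}\qquad gL^2\Lambda\le1.
$$
Fix a real Schwartz function $\zeta$ with $\zeta(0)=1$ and Fourier support in $[-1,1]$. For $T\ge2/\Lambda$ put
$$
\Psi=\zeta(t/T)\psi,\qquad \langle F\rangle=\iint F(X)|\Psi|^2\,dt\,dX.
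$$
The cutoff makes all the integrals below finite. We let $T\to\infty$ at the end.

We have $i\partial_t\Psi=H\Psi+\mathcal R$, where $\mathcal R=iT^{-1}\zeta'(t/T)\psi$ and $\iint|\mathcal R|^2\lesssim T^{-1}$. The product $\bar\Psi\mathcal R$ is imaginary, and the time frequencies of $\Psi$ satisfy $i\partial_t\le\Lambda$. Hence, for almost every $X$,
$$
\operatorname{Re}\int\bar\Psi H\Psi\,dt\le\Lambda\int|\Psi|^2\,dt.\tag{2.3}
$$

Let $F>0$ be bounded, with $|\nabla F|\le\gamma F$. The standard localization formula and (2.3) give
$$
\int\|H^{1/2}F^{1/2}\Psi\|^2dt=\operatorname{Re}\iint F\bar\Psi H\Psi+\langle|\nabla F^{1/2}|^2\rangle\le(\Lambda+\gamma^2)\langle F\rangle.\tag{2.4}
$$
Hardy's inequality in each variable $x_c$ then shows that, for every fixed $a$,
$$
\iint F|\nabla\Psi|^2+\Big\langle F\sum_{c\ne a}|x_{ac}|^{-2}\Big\rangle\lesssim(\Lambda+\gamma^2)\langle F\rangle.\tag{2.5}
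$$

Since the potential is nonnegative, (2.3) also implies that $\rho=\int|\Psi|^2dt\in W^{2,1}$ satisfies $\Delta\rho\ge-2\Lambda\rho$. Thus $e^{2\Lambda\tau}e^{\tau\Delta}\rho$ is nondecreasing in $\tau$, and
$$
\langle F\rangle\le e^2\langle e^{s^2\Delta}F\rangle\qquad(F\ge0).\tag{2.6}
$$
By continuity of $H^2$ traces, this includes $F=\delta(x_{ab}-v)$.

We also need a crude version of Dyson's lemma [11]. Let $\ell(x)$ be the distance from $x\in\mathbb R^3$ to a finite family of points $p_j$. Suppose $\varrho\ge1$, and let $w>0$ satisfy $w(x)\le Kw(x')$ for $|x-x'|\le4\varrho$. Then
$$
\int_{\ell\le\varrho}w|f|^2\lesssim K\varrho^3\int w\Big(|\nabla f|^2+\sum_jV(x-p_j)|f|^2\Big).\tag{2.7}
$$
To prove this, let $f_B$ be the mean of $f$ on $B=B(p_j,2\varrho)$. The inequality $\|f-f_B\|_{L^6(B)}\lesssim\|\nabla f\|_{L^2(B)}$ gives
$$
|f_B|^2\int V\lesssim\int_B\big(|\nabla f|^2+V(x-p_j)|f|^2\big).
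$$
Together with Poincaré's inequality, this proves the estimate on $B$. Now sum over a maximal $\varrho$-separated subfamily. Its balls cover $\{\ell\le\varrho\}$ with bounded overlap.

### 2.2. Contraction of the momentum equation

Define
$$
r(z)=(L^2+|z|^2)^{1/2},\qquad r_{ab}=r(x_{ab}),\qquad \phi=r-\epsilon_0L^{1/5}r^{4/5}.
$$
The second term of $\phi$ is the usual correction from local smoothing theory. For $L=1$, direct calculation gives
$$
\phi''=\Big(r^{-1}-\tfrac{24}{25}\epsilon_0r^{-6/5}\Big)\Big(1-\frac{z\otimes z}{r^2}\Big)+\tfrac4{25}\epsilon_0r^{-6/5},
$$
$$
-\Delta^2\phi=15r^{-7}+\epsilon_0\Big(\tfrac{216}{625}r^{-16/5}+O(r^{-26/5})\Big).
$$
Fix a small absolute constant $\epsilon_0>0$. After rescaling,
$$
\phi''(z)[\xi]\asymp\frac{|z\times\xi|^2}{r^3}+\frac{L^{1/5}}{r^{6/5}}|\xi|^2,\qquad \Delta\phi\asymp\frac1r,\qquad -\Delta^2\phi\gtrsim\frac{L^{1/5}}{r^{16/5}},\tag{2.8}
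$$
and $|\partial^k\phi|\lesssim r^{1-k}$ for $1\le k\le4$. The associated kinetic and dispersive terms are
$$
\mathcal K=\sum_{a\ne b}\iint\phi''(x_{ab})[\nabla_{ab}\Psi],\qquad
\mathcal D=\sum_{a\ne b}\langle L^{1/5}r_{ab}^{-16/5}\rangle.
$$

Let $\varphi$ be even, smooth and convex, with $|\nabla\varphi|\lesssim1$ and bounded derivatives of orders two to four. Put
$$
D=\sum_{a<b}\varphi(x_{ab}),\qquad A(t)=\operatorname{Im}\int\bar\psi\,\nabla D\cdot\nabla\psi.
$$
Since $|\nabla D|\lesssim N^{3/2}$, we have $|A|\lesssim N^{3/2}\Lambda^{1/2}$. If $W$ denotes the total potential, the Morawetz identity is
$$
A'=\int\Big(2D''[\nabla\psi]-\tfrac12\Delta^2D\,|\psi|^2+W\operatorname{div}(|\psi|^2\nabla D)\Big)dX.
$$

For a pair $a<c$, use the coordinates $x=x_{ac}$ and $y=(x_a+x_c)/2$. The $x$-component of the field $\nabla D$ is
$$
Y=2\nabla\varphi(x)+\sum_{b\ne a,c}Y_b,\qquad
Y_b=\nabla\varphi(z+\tfrac x2)-\nabla\varphi(z-\tfrac x2),\qquad z=y-x_b.\tag{2.9}
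$$
Convexity gives $x\cdot Y\ge0$. Up to a constant, $V_{\rm rep}$ is a positive superposition of indicators of balls. Its contribution to $A'$ is therefore nonnegative by the divergence theorem. This is the positivity used in [1].

Multiplying by $\zeta(t/T)^2$ and integrating in time, we obtain
$$
\sum_{a\ne b}\iint\varphi''(x_{ab})[\nabla_{ab}\Psi]-\sum_{a\ne b}\langle\Delta^2\varphi(x_{ab})\rangle+\mathcal W\le CN^{3/2}\Lambda^{1/2},\tag{2.10}
$$
where the force term is
$$
\mathcal W=g\sum_{a<c}\iint V(x)\operatorname{div}_x(Y|\Psi|^2).
$$

## 3. Estimate for Triple Collisions by Transverse Dilation

Let $g>0$ and fix $0<\kappa\le1$. Constants in this section may depend on $\kappa$. Close pairs and close triples are measured by
$$
\mathcal E_2=\sum_{a\ne c}\langle e^{-\kappa|x_{ac}|}\rangle,\qquad
\mathcal E_3={\sum_{a,c,d}}'\ \sum_{b\ne a}\big\langle r_{ab}^{-1}e^{-\kappa|x_{ac}|-\kappa|x_{ad}|}\big\rangle.
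$$
We prove that
$$
\mathcal E_2\lesssim\mathcal D,\qquad \mathcal E_3\lesssim g^{-4}L^{-1}(\mathcal K+\mathcal D).\tag{3.1}
$$

The difficulty is the weight $r_{ab}^{-1}$. By (2.8), $\mathcal K$ controls derivatives with this weight only in the two directions orthogonal to $x_{ab}$. We therefore (i) smooth the triple to scale $L$, (ii) bound the number of particles in a thin transverse disk, (iii) spread the triple over such a disk, and (iv) integrate over the position of the disk.

**(i) Smoothing.** If $L=s$, the heat flow in (2.6) acts on a function of $k\le3$ of the differences $x_{ab},x_{ac},x_{ad}$ by convolution with a nondegenerate Gaussian of width comparable to $L$ in $\mathbb R^{3k}$. Up to constants, it preserves $r_{ab}^{-1}$ and replaces each factor $e^{-\kappa|x|}$ by at most $L^{-3}(1+|x|/L)^{-10}$. If $L=1$, these bounds hold without smoothing. This proves $\mathcal E_2\lesssim\mathcal D$.

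The terms of $\mathcal E_3$ with $b\in\{c,d\}$ total at most $Cg^{-1}L^{-1}\mathcal E_2$, by (2.5). The others total at most $CL^{-6}\Theta$, where
$$
\Theta={\sum_{a,b,c,d}}'\big\langle r_{ab}^{-1}(1+|x_{ac}|/L)^{-10}(1+|x_{ad}|/L)^{-10}\big\rangle.
$$
It remains to prove
$$
\Theta\lesssim g^{-4}L^4(\mathcal K+\mathcal D).\tag{3.2}
$$

For $q\in\mathbb R^3\setminus\{0\}$, let $\Pi$ be the orthogonal projection onto $q^\perp$. For $\lambda\ge1$ define
$$
\sigma_{q,\lambda}(y)=\Big(1+\frac{|\Pi y|^2}{L^2\lambda^2}+\frac{|y-\Pi y|^2}{L^2}\Big)^{1/2}.
$$
With the label $b$ understood, write $\sigma_a=\sigma_{q,\lambda}(x_{ab}-q)$ and $\chi_a=\lambda^{-2}\sigma_a^{-10}$. Set
$$
J_q(\lambda)={\sum_{a,b,c,d}}'\langle\chi_a\chi_c\chi_d\rangle,\qquad d\nu(q)=L^{-3}r(q)^{-1}dq.
$$
Restricting the integration to $|q-x_{ab}|\le L$ shows that
$$
\Theta\lesssim\int J_q(1)\,d\nu(q).\tag{3.3}
$$

**(ii) Counting particles in a disk.** Let $n_b=\sum_{c\ne b}\sigma_c^{-8}$ and $\eta(y)=(1+|y|/(L\lambda))^{-4}$. Then
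$$
\sigma_{q,\lambda}(y)^{-8}\lesssim(1+|y-\Pi y|/L)^{-2}\eta(y).
$$
On each line parallel to $q$, apply $\sup|G|^2\le h\|G'\|^2+h^{-1}\|G\|^2$ to $G=\eta^{1/2}f$, with $h=L\lambda^{3/4}$. This gives the one-particle form inequality
$$
\sigma_{q,\lambda}^{-8}\lesssim L^2\lambda^{3/4}(-\Delta)+\lambda^{-3/4}\eta.
$$

Now take $\varrho=L\lambda^{1/2}$. The particles with no neighbor within distance $\varrho$ contribute at most $C\lambda^{3/2}$ to $\sum_{c\ne b}\eta(x_{cb}-q)$. By (2.7) with $w=1$, applied to each particle, the number of the remaining particles is at most $Cg^{-1}\varrho^3H$ as a form. Hence
$$
n_b\lesssim g^{-1}L\lambda^{3/4}(1+L^2H).
$$
The functions $n_b$ and $\chi_a$ have logarithmic gradients $O(1/L)$. Two applications of (2.4), together with $L^2\Lambda\le1/g$, yield
$$
\langle Fn_b^2\rangle\lesssim g^{-4}L^2\lambda^{3/2}\langle F\rangle\qquad\text{for }F=\chi_a\text{ or }F=\chi_a\chi_c\chi_d.\tag{3.4}
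$$
In particular,
$$
J_q(\lambda)\lesssim g^{-4}L^2\lambda^{-5/2}\sum_{a\ne b}\langle\chi_a\rangle.\tag{3.5}
$$

**(iii) Dilation.** Fix distinct $a,b,c,d$. For $i\in\{a,c,d\}$ put
$$
y_i=x_{ib}-q,\qquad Z_i=\nabla_{ib}-\tfrac14(\nabla_{ab}+\nabla_{cb}+\nabla_{db}).
$$
On functions of $(y_a,y_c,y_d)$, the constant-coefficient operator $Z_i$ acts as $\nabla_{y_i}$. Therefore
$$
\partial_\lambda(\chi_a\chi_c\chi_d)=-\lambda^{-1}\sum_iZ_i\cdot(\chi_a\chi_c\chi_d\,\Pi y_i).
$$
Integrate by parts and use $|\Pi y_i|\le L\lambda\sigma_i$. After relabeling the triple,
$$
|J_q'(\lambda)|\lesssim L{\sum_{a,b,c,d}}'\iint\sigma_a\sigma_c\sigma_d\,\chi_a\chi_c\chi_d\,|\Psi|\,|\Pi\nabla_{ab}\Psi|.
$$
For fixed $a,b$, and with $c\ne d$ ranging over the other labels,
$$
\Big(\sum_{c,d}\sigma_c\sigma_d\chi_c\chi_d\Big)^2\le\lambda^{-4}n_b^2\sum_{c,d}\chi_c\chi_d.
$$
The Cauchy–Schwarz inequality and (3.4) now give
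$$
|J_q'(\lambda)|\lesssim g^{-2}L^2\lambda^{-5/4}\sqrt{J_q(\lambda)\tau_q(\lambda)},\qquad
\tau_q(\lambda)=\sum_{a\ne b}\iint\lambda^{-2}\sigma_a^{-8}|\Pi\nabla_{ab}\Psi|^2.
$$
Let $\lambda_q$ be the largest power of two not exceeding $(r(q)/L)^{9/10}$. Integration in $\lambda$ yields
$$
\sqrt{J_q(1)}\le\sqrt{J_q(\lambda_q)}+Cg^{-2}L^2\int_1^{\lambda_q}\lambda^{-5/4}\sqrt{\tau_q(\lambda)}\,d\lambda.\tag{3.6}
$$

**(iv) Integration in $q$.** Fix $z$ and $\lambda$, and abbreviate $\sigma=\sigma_{q,\lambda}(z-q)$. If $\sigma\le S$, then $|\Pi z|\le SL\lambda$ and $\big||q|-z\cdot q/|q|\big|\le SL$. In polar coordinates, the set of such $q$ has volume at most
$$
CSL(|z|+SL)^2\min\{1,(SL\lambda/|z|)^2\}\lesssim S^3L^3\lambda^2.
$$
Consequently,
$$
\int\sigma^{-4}\,dq\lesssim L^3\lambda^2.\tag{3.7}
$$

When $\lambda\le\lambda_q$, we have $|z-q|\le\sigma L^{1/10}r(q)^{9/10}$, and hence $r(z)\le2\sigma r(q)$. Also,
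$$
|\Pi\xi|^2\le\frac{L^2|\xi|^2+|q\times\xi|^2}{r(q)^2}\lesssim\frac{|z\times\xi|^2}{r(q)^2}+\sigma^2\Big(\frac L{r(q)}\Big)^{1/5}|\xi|^2.
$$
By (2.8), it follows that $r(q)^{-1}|\Pi\xi|^2\lesssim\sigma^4\phi''(z)[\xi]$. Thus (3.7) gives, uniformly in $\lambda$,
$$
\int_{\lambda_q\ge\lambda}\tau_q(\lambda)\,d\nu(q)\lesssim\mathcal K.\tag{3.8}
$$

On the set where $\lambda_q=\lambda$,
$$
r(q)^{-1}\lambda^{-5/2}\lesssim L^{-1}(L/r(q))^{13/4}\lesssim\lambda^{-1/20}\sigma^4L^{11/5}r(z)^{-16/5}.
$$
Insert this in (3.5), use (3.7), and sum over dyadic $\lambda$. The result is
$$
\int J_q(\lambda_q)\,d\nu(q)\lesssim g^{-4}L^4\mathcal D.\tag{3.9}
$$
Finally, take the $L^2(d\nu)$ norm of (3.6). Minkowski's inequality, (3.3), (3.8) and (3.9) prove (3.2), and hence (3.1).

**Remark 3.1.** Kinetic energy alone would give $\lambda$ in place of $\lambda^{3/4}$ in step (ii), and the integral in (3.6) would lose a logarithm. The interaction energy removes this loss.

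## 4. Estimate for the Force Term

We now show that $\mathcal W$ can be absorbed by the other terms of (2.10). Weak coupling is treated first, which fixes $g_0$. The remaining couplings require an inequality for two-body scattering.

### 4.1. Weak coupling

Fix $|v|\le1$ and take
$$
\varphi(z)=\phi(z)+(s^2+|z-v|^2)^{1/2}+(s^2+|z+v|^2)^{1/2}.
$$
The added functions are convex, and $-\Delta^2(s^2+|z|^2)^{1/2}=15s^4(s^2+|z|^2)^{-7/2}$. Up to a constant, the last function dominates the Gaussian produced from a delta function by (2.6). Hence (2.10) implies
$$
\mathcal K+c\mathcal D+c\int m_v(\Psi)\,dt+\mathcal W\le CN^{3/2}\Lambda^{1/2}.\tag{4.1}
$$
This settles the case $g=0$, so let $g>0$.

For $|x|\le1$, the fields in (2.9) satisfy
$$
\operatorname{div}_xY_b\gtrsim r(z)^{-1},\qquad |Y_b\cdot\xi|^2\lesssim r(z)^{-1}\phi''(z)[\xi].\tag{4.2}
$$
The first bound follows from $\Delta\varphi\ge\Delta\phi$. If $L=1$ and $|z|\le3$, the second follows from $|Y_b|\lesssim1$. Otherwise, $\varphi''(z')\lesssim\phi''(z)$ for $|z'-z|\le1/2$. This follows from (2.8) and the formula
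$$
\big((s^2+|z|^2)^{1/2}\big)''[\xi]=\frac{s^2|\xi|^2+|z\times\xi|^2}{(s^2+|z|^2)^{3/2}}.
$$
We then apply Cauchy–Schwarz to $Y_b=\int_{-1/2}^{1/2}\varphi''(z+\tau x)x\,d\tau$.

Complete the square using (4.2). Since $2\nabla_x=\nabla_{ab}-\nabla_{cb}$, and since $\phi''$ is comparable at points a bounded distance apart,
$$
\operatorname{div}_x(Y_b|\Psi|^2)\ge-C\big(\phi''(x_{ab})[\nabla_{ab}\Psi]+\phi''(x_{cb})[\nabla_{cb}\Psi]\big).
$$
The field $2\nabla\varphi(x)$ has size $O(1/L)$ and divergence at least $c/L$ on the unit ball. It therefore contributes at least $-C\phi''(x_{ac})[\nabla_{ac}\Psi]$. With $\mathcal N_a=\sum_{c\ne a}e^{-|x_{ac}|}$, we conclude that
$$
\mathcal W\ge-C_1g\sum_{a\ne b}\iint\mathcal N_a\,\phi''(x_{ab})[\nabla_{ab}\Psi].
$$

Assume $4C_1g\le1$. If $C_1g\mathcal N_a>1/2$, then $\mathcal N_a>2$ and $\mathcal N_a^2-\mathcal N_a>1$. Thus, for every integer $k\ge1$,
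$$
C_1g\mathcal N_a\le\tfrac12+(2C_1g\mathcal N_a)^k{\sum_{c,d\ne a}}'e^{-|x_{ac}|-|x_{ad}|}.
$$
Apply (2.5) successively to the weights $r_{ab}^{-1}e^{-|x_{ac}|-|x_{ad}|}\mathcal N_a^j$, for $j=k,\dots,0$. Their logarithmic gradients are $O(k)$, and $\mathcal N_a\lesssim\sum_{c\ne a}|x_{ac}|^{-2}$. With $\kappa=1$, this gives
$$
\mathcal W\ge-\tfrac12\mathcal K-C(\Lambda+k^2)\big[C_2g(\Lambda+k^2)\big]^k\mathcal E_3.
$$

Choose $k=\lceil6\log_2(1/g)\rceil$. If $g\le g_0$ and the constants $g_0,\Lambda_0$ are small enough, the bracket is at most $1/2$. By (3.1),
$$
\mathcal W\ge-\tfrac12\mathcal K-Cg(\mathcal K+\mathcal D).
$$
After decreasing $g_0$, this is absorbed in (4.1). Letting $T\to\infty$ and using Fatou's lemma proves the theorem for $g\le g_0$, including the assertion about $V_{\rm rep}$.

### 4.2. A two-body inequality

Write $U=gV$. For a unit vector $e$, let $x_e=x\cdot e$ and $\partial_e=e\cdot\nabla$.

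*There are $\varepsilon\in(0,1)$, $R\ge4$ and $C$, depending only on $\|V\|_\infty$, with the following property. If $u\in H^2(\mathbb R^3)$, $\mu\ge-R^{-2}$ and $G=(-2\Delta+U+\mu)u$, then*
$$
(2-\varepsilon)\int_{B_R}|\partial_eu|^2+\int U\,\partial_e(x_e|u|^2)\ge\frac12\int U|u|^2-C\int e^{-|x|/R}|G|^2.\tag{4.3}
$$
Only one directional derivative occurs here. This is essential because $\phi''$ is degenerate in the radial direction.

Suppose first that $\mu\ge R^{-2}$. Testing the equation with $e^{-|x|/R}\bar u$ gives
$$
\int e^{-|x|/R}\Big(\tfrac12|\nabla u|^2+\tfrac1{3R^2}|u|^2\Big)\le\int e^{-|x|/R}|G||u|.
$$
Thus $\|u\|_{H^1(B_1)}^2\le C_R\int e^{-|x|/R}|G|^2$, which implies (4.3).

Now let $|\mu|\le R^{-2}$. Constants below are independent of $R$ until $R$ is chosen. Put
$$
P=\|U^{1/2}u\|_2,\qquad w=-(8\pi|x|)^{-1}*(Uu).
$$
Then $2\Delta w=Uu$, and
$$
|w|\lesssim\frac P{1+|x|},\qquad\|\nabla w\|_2\lesssim P,\qquad|\nabla w|\lesssim\frac P{|x|^2}\quad(|x|\ge2).
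$$
Let $h\in H_0^1(B_R)$ solve $(-2\Delta+\mu)h=G-\mu w$. Poincaré's inequality gives
$$
\|\nabla h\|_2\lesssim R\|G\|_{L^2(B_R)}+R^{-1/2}P.
$$
The function $f=u-w-h$ satisfies $(-2\Delta+\mu)f=0$ in $B_R$, and so does $\partial_ef$. With $Q=\|\partial_ef\|_{L^2(B_R)}$, the interior elliptic estimate gives $|\partial_ef|\lesssim R^{-3/2}Q$ on $B_{R/2}$. Splitting the integral at radius $R/2$, we find
$$
\Big|\int_{B_R}\partial_e\bar f\,\partial_ew\Big|\lesssim R^{-1/2}PQ.
$$
Set $\mathrm{Err}=R^{-1/2}(P^2+Q^2)+R(P+Q)\|G\|_{L^2(B_R)}$. The preceding bounds imply
$$
\int_{B_R}|\partial_eu|^2\ge\|\partial_ew\|_2^2+Q^2-C\,\mathrm{Err}.\tag{4.4}
$$

Integration by parts gives the Pohozaev-type identity
$$
2\operatorname{Re}\int U\bar u\,x_e\partial_ew=4\operatorname{Re}\int\Delta\bar w\,x_e\partial_ew=2\|\nabla w\|_2^2-4\|\partial_ew\|_2^2.
$$
The corresponding integrals with $f$ or $h$ in place of $w$ are $O(\mathrm{Err})$. Therefore
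$$
\int U\,\partial_e(x_e|u|^2)\ge P^2-2\|\partial_ew\|_2^2-C\,\mathrm{Err}.\tag{4.5}
$$
By (4.4) and (4.5), the left side of (4.3) is at least $(1-C\varepsilon)P^2+Q^2-C\,\mathrm{Err}$. Choose $\varepsilon$ small and $R$ large, and apply Young's inequality. This proves (4.3).

### 4.3. Strong coupling

Let $g_0\le g\le1$ and $V_{\rm rep}=0$. By decreasing $\Lambda_0$, we can make $L=s$ larger than any prescribed constant. In particular, assume $L\ge R$. Take $\varphi=\phi$ and $\kappa=1/(2R)$, and define
$$
\mathcal P={\sum_{a,b,c}}'\langle r_{ab}^{-1}V(x_{ac})\rangle,\qquad
\mathcal F={\sum_{a,b,c}}'\langle r_{ab}^{-3/2}e^{-\kappa|x_{ac}|}\rangle.
$$

We first check that
$$
\mathcal F\lesssim L^{-1/2}(\mathcal K+\mathcal P).\tag{4.6}
$$
Let $\ell_{ab}=\min_{c\ne a,b}|x_{ac}|$. Since $\sum_{c\ne a,b}e^{-\kappa|x_{ac}|}\lesssim e^{-\kappa\ell_{ab}/2}\sum_{c\ne a}|x_{ac}|^{-2}$, inequality (2.5) gives
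$$
\mathcal F\lesssim\sum_{\varrho=1}^\infty e^{-\kappa\varrho/2}\sum_{a\ne b}\langle r_{ab}^{-3/2}\mathbf 1_{\ell_{ab}\le\varrho}\rangle.
$$
Apply (2.7) in $x_a$, keeping $x_a+x_b$ and the other positions fixed. The gradient is then $\nabla_{ab}$, and $K\lesssim\varrho^{3/2}$. Summing over $\varrho$ and using $r^{-3/2}\le L^{-1/2}L^{1/5}r^{-6/5}$ proves (4.6).

Next we freeze the Hessian. Choose a smooth real partition $\sum_j\theta_j(z)^2=1$ of bounded overlap, such that $\theta_j$ is supported within distance $r(z_j)^{1/2}$ of a point $z_j$ and
$$
|\nabla\theta_j|+|\nabla^2\theta_j|\lesssim r(z_j)^{-1/2}.
$$
Set $M_j=\phi''(z_j)$ and $M(z)=\sum_j\theta_j(z)^2M_j$. Then
$$
M(z)=\phi''(z)+O(r(z)^{-3/2}),\qquad\operatorname{tr}M(z)\asymp r(z)^{-1}.
$$
In the $C^1$ norm on $|x|\le1$, we have $Y_b-M(z)x=O(r(z)^{-3/2})$ and $\nabla\phi(x)=O(1/L)$. Hence (2.5) gives
$$
\mathcal W\ge\sum_{a<c}\sum_{b\ne a,c}\iint U(x)\operatorname{div}_x\big(M(z)x\,|\Psi|^2\big)-C(\mathcal F+L^{-1}\mathcal E_2).\tag{4.7}
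$$

Fix $a<c$ and $b\ne a,c$. Let $H'$ be the Hamiltonian of the particles other than $a,c$, and put
$$
I=\sum_{d\ne a,c}\big(U(x_{ad})+U(x_{cd})\big),\qquad B=-\tfrac12\Delta_y+H'-i\partial_t.
$$
The operator $B$ acts on all variables except $x$. On the subspace where $i\partial_t\le\Lambda$, it is self-adjoint and bounded below by $-R^{-2}$. The functions $u_j=\theta_j(z)\Psi$ belong to this subspace and satisfy
$$
(-2\Delta_x+U+B)u_j=G_j:=-\theta_j(I\Psi+\mathcal R)-[\tfrac12\Delta_y+\Delta_b,\theta_j]\Psi.
$$
Represent $B$ as a multiplication operator by the spectral theorem. Apply (4.3) in each fiber to each eigenvector of $M_j$, and multiply by the corresponding eigenvalue. After integration and summation over $j$,
$$
\begin{aligned}
(2-\varepsilon)\iint_{|x|\le R}M[\nabla_x\Psi]&+\iint U\operatorname{div}_x(Mx\,|\Psi|^2)\\
&\ge\tfrac12\langle U\operatorname{tr}M\rangle-C\sum_j\operatorname{tr}M_j\iint e^{-2\kappa|x|}|G_j|^2.
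\end{aligned}\tag{4.8}
$$

We now sum (4.8) over the labels. The sources satisfy
$$
\sum_j\operatorname{tr}M_j\,|G_j|^2\lesssim r(z)^{-1}\big(I^2|\Psi|^2+|\mathcal R|^2\big)+r(z)^{-2}\big(|\Psi|^2+|\nabla\Psi|^2\big).
$$
Moreover, $r(z)^{-1}\lesssim(1+|x|)\min(r_{ab}^{-1},r_{cb}^{-1})$, and
$$
I^2\lesssim\sum_{i\in\{a,c\}}\Big(\sum_{d\ne a,c}e^{-\kappa|x_{id}|}\Big)\Big(\sum_{d'\ne i}|x_{id'}|^{-2}\Big).
$$
By (2.5), their total contribution is at most $C(\mathcal E_3+\mathcal F)+C_N/T$, where $C_N$ may depend on $N$.

For the kinetic term, use
$$
2M[\nabla_x\Psi]\le M[\nabla_{ab}\Psi]+M[\nabla_{cb}\Psi].
$$
On $|x|\le R$, replacing $M$ by $\phi''(x_{ab})$ or $\phi''(x_{cb})$ costs $C\mathcal F$ in total. Each term of $\mathcal K$ then occurs with multiplicity $k=\#\{c\ne a,b:|x_{ac}|\le R\}$. Since $k\le1+k(k-1)$, another application of (2.5) gives
$$
2\sum_{a<c}\sum_{b\ne a,c}\iint_{|x|\le R}M[\nabla_x\Psi]\le\mathcal K+C(\mathcal F+\mathcal E_3).
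$$

Combining these bounds with (4.7), (4.8), (4.6) and (3.1), we obtain
$$
\mathcal W\ge-(1-\varepsilon/2)\mathcal K+c\mathcal P-CL^{-1/2}(\mathcal K+\mathcal D+\mathcal P)-C_N/T.
$$
For small enough $\Lambda_0$, inequality (2.10) therefore yields $\mathcal D\lesssim N^{3/2}\Lambda^{1/2}+C_N/T$. Since $|v|\le1\le s=L$, inequality (2.6) gives $\int m_v(\Psi)\,dt\lesssim\mathcal D$. Letting $T\to\infty$ completes the proof of the theorem. ∎

## 5. Lower Bounds by Scaling and by Metastable Clusters

This section tests the size of the bound (2.2) and its energy range. We take $V_{\rm rep}=0$. All the examples have Bose symmetry.

### 5.1. The right-hand side is optimal

*For every $V$ as in (1.2), there is $c>0$ such that, for all $N\ge2$ and $0\le g\le1$, there are nonzero data with spectral support arbitrarily close to zero for which*
$$
\int m_0(\psi(t))\,dt\ge cN^{3/2}\|H^{1/4}\psi_0\|^2.\tag{5.1}
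$$

Let $H_\epsilon$ be obtained by replacing $V$ with $\epsilon^{-2}V(x/\epsilon)$. A dilation turns it into $\epsilon^{-2}H$ and preserves the ratio of the two sides of (5.1). We have $H_\epsilon\ge-\Delta$, and the forms converge on $C_c^\infty$ as $\epsilon\to0$. Hence $H_\epsilon\to-\Delta$ in the strong resolvent sense [12, Theorem VIII.3.6].

Fix a normalized $f$ with $\hat f\in C_c^\infty(B_1)$. Choose a continuous function $\vartheta$ on $[0,\infty)$ with $\mathbf 1_{[0,N]}\le\vartheta\le\mathbf 1_{[0,2N]}$, and set
$$
\psi_\epsilon(t)=e^{-itH_\epsilon}\vartheta(H_\epsilon)f^{\otimes N}.
$$
For fixed $t$, we can write $\psi_\epsilon(t)=e^{-H_\epsilon}u_\epsilon$, where $u_\epsilon$ converges in $L^2$ to the Schwartz function $u=e^{-\Delta}e^{it\Delta}f^{\otimes N}$. The bound $|e^{-H_\epsilon}w|\le e^\Delta|w|$ shows that $m_0(e^{-H_\epsilon}(u_\epsilon-u))\to0$.

At a point $X$ where exactly one pair coincides, the Feynman–Kac formula gives
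$$
e^{-H_\epsilon}u(X)\to\alpha\,e^\Delta u(X),\qquad
\alpha=\mathbb E\exp\Big(-g\int_0^\infty V(B_\tau)\,d\tau\Big).
$$
Here $B_\tau$ starts at zero and has generator $2\Delta$. To see this, split the path at time $\epsilon$. The potential accumulated by the other pairs tends to zero in expectation. So does the potential accumulated by the coincident pair after time $\epsilon$, whose mean is $O(\epsilon\int_\epsilon^1\tau^{-3/2}d\tau)$. The Markov property and Brownian scaling then give the stated limit.

By Jensen's inequality, $\alpha\ge\exp(-\int V(x)(8\pi|x|)^{-1}dx)$. Fatou's lemma gives
$$
\liminf_{\epsilon\to0}\int m_0(\psi_\epsilon(t))\,dt\ge\alpha^2N(N-1)\|e^{it\Delta}f\|_{L^4_{t,x}}^4.
$$
Since $\|H_\epsilon^{1/4}\psi_\epsilon(0)\|^2\le(2N)^{1/2}$, this proves (5.1).

### 5.2. The energy range is optimal up to logarithms

*Suppose that $V$ satisfies (1.2) and equals $|x|^2$ near the origin. There are $K,c>0$ such that, whenever $2\le n\le N$ and $\omega:=(gn)^{1/2}\ge K\log N$, some $\psi_0$ with $\|\psi_0\|\le1$ and spectral support in $\{gH\le6\omega^3\}$ satisfies*
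$$
\int m_0(\psi(t))\,dt\ge e^{c\omega}.\tag{5.2}
$$

For $n$ particles with the exact interaction $g|x|^2$, the internal ground state and its energy are
$$
\Phi=\text{const}\cdot\exp\Big(-\frac\omega2\sum_{a=1}^n|x_a-\bar x|^2\Big),\qquad E=3(n-1)\omega,
$$
where $\bar x$ is the center of mass. In this state, each coordinate of $x_{ab}$ is Gaussian with variance $1/\omega$. Replacing $|x|^2$ by $V$ therefore produces an error of norm at most $Cn^2e^{-c\omega}$ in the eigenvalue equation.

Cut off $\Phi$ at a very large radius and multiply it by a wide bump function of $\bar x$. Add $N-n$ particles in wide bumps whose supports are more than unit distance from each other and from the cluster. Then symmetrize. The distinct permuted copies have disjoint supports, so we obtain a normalized $\Phi_N$ with
$$
\|(H-E)\Phi_N\|\lesssim N^2e^{-c\omega},\qquad m_0(\Phi_N)\gtrsim1.
$$

Take $\psi_0=\mathbf 1_{H\le2E}\Phi_N$. The spectral theorem gives
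$$
\|(H+1)(\psi(t)-e^{-iEt}\Phi_N)\|\lesssim N^2e^{-c\omega}(1+E|t|).
$$
The trace theorem gives $m_0(w)\lesssim N^6\|(H+1)w\|^2$, and $E\le3N^{3/2}$. For large $K$, it follows that $m_0(\psi(t))\gtrsim1$ for $|t|\le e^{c\omega/2}$. This proves (5.2) after decreasing $c$.

**Remark 5.1.** The right side of (2.2) is $O(N^{9/4})$ for these data. If $gN/(\log N)^2\to\infty$, we may take $\omega$ close to any large multiple of $\log N$. The estimate then fails by any prescribed power of $N$ at $gH=O((\log N)^3)$. For (1.3) with $0<\beta\le1$, the range $H_N\le\Lambda_0N^{1+\beta}$ is thus optimal up to a factor $C(\log N)^3$, even among smooth radial potentials.

## 6. BBGKY Hierarchy and Mean-Field Estimates

We give two consequences of (2.2). The first concerns every equation of the finite hierarchy. The second concerns the Hartree limit.

### 6.1. Estimate for the collision terms

Consider (1.3), and let $\psi_0$ be normalized and symmetric. Assume that its spectral support lies in $\{H_N\le\Lambda_0N^{1+\beta}\}$ and that $(\psi_0,H_N\psi_0)\le EN$. For a state satisfying only the second condition, imposing the first removes squared norm at most $E/(\Lambda_0N^\beta)$.

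The marginals $\gamma_k$ of $|\psi\rangle\langle\psi|$ obey
$$
i\partial_t\gamma_k=[H_{N,k},\gamma_k]+\frac{N-k}N\sum_{a=1}^k\mathcal B_{a,k},\qquad
\mathcal B_{a,k}=\operatorname{Tr}_{k+1}[V_N(x_a-x_{k+1}),\gamma_{k+1}],
$$
where $H_{N,k}$ contains the terms of $H_N$ involving only the first $k$ particles. With $S_a=(1-\Delta_a)^{1/2}$, we have
$$
\int_{\mathbb R}\|S_a^{-1}\mathcal B_{a,k}S_a^{-1}\|_{\rm tr}^2\,dt\lesssim(1+E)E^{1/2},\qquad1\le a\le k<N.\tag{6.1}
$$

Indeed, rescale (2.2) and integrate in $v$ against $V_N$. Writing $w=V_N(x_a-x_{k+1})$, we get
$$
\int\|w^{1/2}\psi(t)\|^2dt\lesssim E^{1/2}.\tag{6.2}
$$
We also use the inequality $w\lesssim\|V_N\|_1S_a^2S_{k+1}^2$, familiar from the work of Erdős, Schlein and Yau. It follows by Cauchy–Schwarz from
$$
\sup_\xi\int(1+|p|^2)^{-1}(1+|\xi-p|^2)^{-1}dp<\infty.
$$
Let $J$ be a $k$-particle operator of norm one, and put $\tilde J=S_a^{-1}JS_a^{-1}$. Then
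$$
|\operatorname{Tr}\tilde J\mathcal B_{a,k}|\le\|w^{1/2}\psi\|\big(\|w^{1/2}\tilde J\psi\|+\|w^{1/2}\tilde J^*\psi\|\big)\lesssim(1+E)^{1/2}\|w^{1/2}\psi\|.
$$
Duality and (6.2) prove (6.1).

### 6.2. Estimate for the Hartree equation

Let $i\partial_tu=-\Delta u+(V*|u|^2)u$, with $0\ne u(0)\in H^2(\mathbb R^3)$. Its mass and energy are
$$
\mathsf M=\|u\|_2^2,\qquad \mathsf E=\|\nabla u\|_2^2+\tfrac12\int(V*|u|^2)|u|^2.
$$
If $\mathsf E<\Lambda_0$, then, for arbitrary mass,
$$
\|u\|_{L^4(\mathbb R\times\mathbb R^3)}^4\lesssim\mathsf M^{3/2}\mathsf E^{1/2}.\tag{6.3}
$$

To prove this, take $g=\mathsf M/N$ and $f(t)=u(t)/\sqrt{\mathsf M}$. In the state $f(0)^{\otimes N}$, the operator $gH$ has mean tending to $\mathsf E$ and variance tending to zero. Projection onto $\{gH\le\Lambda_0\}$ therefore changes this state by $o(1)$ in norm.

For bounded interactions, Spohn's theorem [13] states that the two-particle marginal of the evolved product state converges in trace norm to $|f(t)\rangle\langle f(t)|^{\otimes2}$ at each time. Average (2.2) against a bounded probability density $w$ supported in the unit ball. Fatou's lemma gives
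$$
\iint(w*|f|^2)|f|^2\,dt\,dx\lesssim(\mathsf E/\mathsf M)^{1/2}.
$$
Letting $w$ approach the delta function proves (6.3).

This also indicates the difficulty of the range left open. A proof of (2.2) for every fixed $\Lambda_0$, uniformly in $g$ and $N$, would give global space-time bounds for the Hartree equation with any kernel satisfying (1.2) and data of any size.

## References

1. M. G. Grillakis and D. Margetis, *Apriori estimates for many-body Hamiltonian evolution of interacting Boson system*, arXiv:0803.2322.
2. J. E. Lin and W. A. Strauss, *Decay and scattering of solutions of a nonlinear Schrödinger equation*, J. Funct. Anal. 30 (1978), 245–263.
3. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004), 987–1014.
4. R. B. Lavine, *Commutators and scattering theory. I. Repulsive interactions*, Comm. Math. Phys. 20 (1971), 301–323.
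5. T. Chen, N. Pavlović and N. Tzirakis, *Multilinear Morawetz identities for the Gross–Pitaevskii hierarchy*, arXiv:1111.2325.
6. J. Chong, M. Grillakis, M. Machedon and Z. Zhao, *Global estimates for the Hartree–Fock–Bogoliubov equations*, arXiv:2008.01753.
7. J. Ginibre and G. Velo, *Scattering theory in the energy space for a class of Hartree equations*, arXiv:math/9809183.
8. L. Erdős, B. Schlein and H.-T. Yau, *Rigorous derivation of the Gross–Pitaevskii equation with a large interaction potential*, J. Amer. Math. Soc. 22 (2009), 1099–1156.
9. R. J. Iorio and M. O'Carroll, *Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials*, Comm. Math. Phys. 27 (1972), 137–145.
10. G. M. Graf, *Asymptotic completeness for $N$-body short-range quantum systems: a new proof*, Comm. Math. Phys. 132 (1990), 73–101.
11. F. J. Dyson, *Ground-state energy of a hard-sphere gas*, Phys. Rev. 106 (1957), 20–26.
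12. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
13. H. Spohn, *Kinetic equations from Hamiltonian dynamics: Markovian limits*, Rev. Mod. Phys. 52 (1980), 569–615.
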